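\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Prb}{\mathrm{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{On necessary and sufficient conditions\\ for coverage with local radial rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Adaptive confidence balls exist only after some ``deceptive'' parameters are removed from the model. Self-similarity, the polished tail condition and the \emph{excessive bias restriction} (EBR) are sufficient ways of doing this. We give a condition that is necessary and sufficient, for an arbitrary class of parameters and an arbitrary local radial rate, in the white noise model and for densities bounded away from zero and infinity. It characterizes the classes that admit confidence balls with the optimal dependence on the confidence level. The condition is geometric: seen from any point of low complexity, the class must be covered by few convex sets. It holds if and only if the class satisfies EBR for some prior, and the inflated credible ball of such a prior attains the rate. In the sequence model the same condition characterizes, at a fixed level, the existence of balls valid under all sub-Gaussian noise laws. For the mildly ill-posed inverse model we obtain an explicit criterion in terms of the tails of the parameter.
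\end{abstract}

\noindent\textit{MSC subject classification:} primary 62G15, 62C05; secondary 62G20.

\section{Introduction}

Let $X\sim\Prb_\theta$ be observed, where $\theta$ is an unknown element of a subset $\F$ of a Hilbert space. The model depends on a known noise level $\eps>0$; for a sample of size $n$, $\eps=n^{-1/2}$. Often there is an estimator whose error at each $\theta$ is of the order of a \emph{local rate} $r_\eps(\theta)$, for instance an oracle risk. One would like to report a confidence ball of the same size.

Write $B(c,t)$ for the closed ball with center $c$ and radius $t$. Given a class $\Theta\subseteq\F$ and a function $R$ on $\F$, we call a random ball $\hat B$ \emph{$(\alpha_1,\alpha_2,R)$-valid} if
\begin{equation}\label{valid}
\sup_{\theta\in\Theta}\Prb_\theta(\theta\notin\hat B)\le\alpha_1,\qquad
\sup_{\theta\in\F}\Prb_\theta\big(\hat B\not\subseteq B(\theta,R(\theta))\big)\le\alpha_2 .
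\end{equation}
These are the coverage and size relations of Belitser \cite{Bel}. Our size relation also controls the center, a property that the credible ball of \cite{Bel} has.

For interesting rates, (\ref{valid}) cannot hold with $R=Cr_\eps$ and $\Theta=\F$; see \cite{Li,Bar,CL,RV}. This has led to a series of sufficient conditions on $\Theta$: self-similarity \cite{PT,GN}, the polished tail condition \cite{SVZ,RS}, and the excessive bias restriction \cite{Bel,BN,CS,Ohn}. Necessity is known within given families of conditions. One can determine the smallest admissible separation between two smoothness classes \cite{HN,BuN}, the admissible parameters in a self-similarity condition \cite{Bull,NS}, or the cost of a large EBR constant \cite{CS,Ohn}. Such results do not decide whether a class of some other form will do. Two general questions remain, both raised in \cite{Bel}:
\begin{center}
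\emph{Which parameters have to be removed?\\ When does credibility lead to confidence?}
\end{center}

We answer them for balls that pay the parametric price for the level, that is, for
\begin{equation}\label{Ralpha}
R_\alpha(\theta)=C\big(r_\eps(\theta)+\eps\sqrt{\log(1/\alpha)}\big),\qquad \alpha=\alpha_1\wedge\alpha_2 .
\end{equation}
The second term is needed already for a one-dimensional normal mean, and the exponential bounds of \cite{BN} are of this type. Suppose that $r_\eps$ satisfies the usual entropy condition for estimation. We show that such balls exist if and only if the following holds:
\begin{quote}
whenever $t$ is at least a large multiple of $r_\eps(c)$, the points of $\Theta$ at distance between $t$ and $2t$ from $c$ can be covered by $\exp(At^2/\eps^2)$ convex sets, each at distance at least $\eta t$ from $c$.
\end{quote}
No convexity, symmetry or smoothness structure is imposed on $\Theta$. The condition holds in turn if and only if $\Theta$ satisfies EBR with respect to a suitable prior, whose inflated credible ball is then valid. So EBR is necessary once the prior may be chosen freely, and credibility leads to confidence whenever any method does.

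In the sequence model the same condition is necessary and sufficient at \emph{fixed} levels if the noise is only known to be sub-Gaussian. At fixed levels and with the noise law known exactly we do not obtain an equivalence. There the condition is sufficient, and it is necessary with $t^4/\eps^4$ in place of $t^2/\eps^2$. This gap contains the limited range of adaptation found in \cite{CL,RV}.

Coverings by convex sets are the classical way to construct tests; see Le Cam \cite{LC}, Birg\'e \cite{Bir} and the covering numbers for testing of \cite{KV}. Here we need their necessity. The closest converse we know is Barron's \cite{Barron}, for alternatives defined by a partition.

Section \ref{sec2} introduces the models and conditions. In Section \ref{sec3} we show that EBR gives coverage, that the covering condition gives EBR, and that coverage forces the covering condition. We then combine these statements into the main result and treat the inverse model of \cite{Bel}. Section \ref{sec4} contains the remaining proofs.

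\section{General setting and conditions}\label{sec2}

\subsection{The models}

Throughout, $\F$ is a nonempty closed convex subset, of diameter $\Delta\le\infty$, of a separable Hilbert space $\mathbb H$. We consider two models. Each comes with a larger set $\F^+$, which will carry the prior, and an orthonormal sequence $(\psi_l)$.

\paragraph{(W) Signal in white noise.}
Here $\mathbb H=\F^+=\ell_2$ and $X_i=\theta_i+\eps Z_i$, $i\in\mathbb N$, with independent $Z_i\sim N(0,1)$. The $\psi_l$ are the coordinate vectors. Put
\[
p_a=\exp\{\eps^{-2}(\ip aX-\|a\|^2/2)\},\quad D(\theta,a)=\|\theta-a\|^2/2,\quad \ip vw_a=\ip vw .
\]

\paragraph{(D) Density estimation.}
Here $\mathbb H=L_2(\nu)$ for a nonatomic probability measure $\nu$, and $\F$ consists of densities with values in $[1/b,b]$. We observe a sample of size $n=\eps^{-2}$. The set $\F^+$ consists of all densities with values in $[1/(2b),2b]$, and the $\psi_l$ have mean zero and values $\pm1$. Put
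\[
p_a=\prod_{i\le n}a(X_i),\quad D(\theta,a)=\int\theta\log(\theta/a)\,d\nu,\quad \ip vw_a=\int\frac{vw}{a}\,d\nu .
\]

There is a constant $K\ge2$, independent of $\eps$, such that for all $\theta,a,a'\in\F^+$, $v\in\mathbb H$ and $|\lambda|\le2$:
\begin{itemize}
\item[(A1)] $K^{-1}\|v\|^2\le\ip vv_a\le K\|v\|^2$ and $K^{-1}\|\theta-a\|^2\le D(\theta,a)\le K\|\theta-a\|^2$;
\item[(A2)] $|D(\theta,a)-D(\theta,a')-\ip{\theta-a}{a'-a}_a|\le K\|a-a'\|^2$;
\item[(A3)] $\eps^2\log\E_\theta(p_{a'}/p_a)^\lambda\le\lambda[D(\theta,a)-D(\theta,a')]+K\lambda^2\|a-a'\|^2$;
\item[(A4)] $\eps^2\log\E_\theta(p_ap_{a'}/p_\theta^2)\le\ip{a-\theta}{a'-\theta}_\theta$.
\end{itemize}
In (W) these follow by direct computation, with $K=2$. In (D), Taylor's formula gives (A1). For (A2), put $y=(a'-a)/a$ and use $\int\theta y\,d\nu=\ip{\theta-a}{a'-a}_a$ and $|\log(1+y)-y|\le C_by^2$. For (A3), apply $e^{\lambda Y}\le1+\lambda Y+C_b\lambda^2Y^2$ to the bounded variable $Y=\log(a'/a)(X_1)$. The expectation in (A4) equals $(1+\ip{a-\theta}{a'-\theta}_\theta)^n$. We take $K\ge2b$ in (D). By (A1) and (A2),
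\begin{equation}\label{lip}
|D(\theta,a)-D(\theta,a')|\le K\|a-a'\|\big(\|\theta-a\|+\|a-a'\|\big).
\end{equation}

We also use the distribution-free version of (W), in which $X=\theta+\eps\xi$ and $\xi$ is \emph{sub-Gaussian}: $\E e^{\ip v\xi}\le e^{\|v\|^2/2}$ for all finitely supported $v$. The coordinates of $\xi$ may be dependent. Define $\ip aX$ as the limit of its partial sums along a subsequence for which the tail norms of $a$ are summable. This limit exists almost surely under each such law. The function $p_a$ is then a working likelihood, and (A3) remains true.

\subsection{Credible ball, oracle rate and EBR}

A \emph{radial rate} is any family of functions $r_\eps:\F\to[\eps,\infty)$ such that $r_\eps(\theta)/\eps$ is nonincreasing in $\eps$. The main examples are the oracle rates
\[
r_\eps^2(\theta)=\inf_I\{\mathrm{dist}^2(\theta,\F_I)+\eps^2d_I\},\qquad d_I\ge1,
\]
over an arbitrary family of submodels $\F_I$. These rates are also $1$-Lipschitz in $\theta$.

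For a prior $\Pi$ on $\F^+$, possibly improper, let $\tilde\theta$ be the posterior mean. Let $\hat r$ be the smallest radius for which $B(\tilde\theta,\hat r)$ has posterior mass at least $0.95$. The \emph{inflated credible ball} is $B(\tilde\theta,M\hat r)$; if it is not defined, we take the whole space. Any other credibility level in $[1/2,1)$ only changes constants.

A \emph{dictionary} is a countable family of atoms $(a_i,\rho_i)$ with $a_i\in\F$ and $\rho_i>0$. Put
\[
Q_i(\theta)=D(\theta,a_i)+\rho_i^2,\qquad \Xi(x)=\sup_{\theta\in\F}\sum_ie^{-xQ_i(\theta)} .
\]
If $\Xi(x)<\infty$ for some $x>0$, then $Q_i(\theta)$ has a minimizer $o=o(\theta)$, the \emph{oracle}. We write $\mathcal R^2(\theta)=Q_o(\theta)$ for the squared oracle rate; it is an index of resolvability in the sense of \cite{BC}. The terms $D(\theta,a_o)$ and $\rho_o^2$ play the roles of squared bias and variance. In this language the EBR class of \cite{Bel} becomes
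\[
\Theta_{eb}(\tau)=\{\theta\in\F:\ D(\theta,a_o)\le\tau\rho_o^2\ \text{ for some oracle } o\}.
\]

\subsection{Entropy conditions}

For $\A\subseteq\mathbb H$, let $\N(\A;c,s)$ be the least number of closed convex sets, each at distance at least $s$ from $c$, that cover $\A$. One may equally use half-spaces. A set is \emph{$t$-separated} if its distinct points are at distance greater than $t$. For constants $A,m\ge1$ and $\eta\in(0,1]$, put
\[
S(t)=\{c\in\F:\ m\,r_\eps(c)\le t\},\qquad \Theta(c,t)=\{\theta\in\Theta:\ t\le\|\theta-c\|\le2t\},
\]
and introduce two conditions.
\begin{itemize}
\item[(E1)] For all $\theta\in\F$ and $u\ge t>0$, every $t$-separated subset of $S(t)\cap B(\theta,u)$ has at most $\exp(Au^2/\eps^2)$ points.
\item[(E2)] For all $t>0$ and $c\in S(t)$, \ $\N(\Theta(c,t);c,\eta t)\le\exp(At^2/\eps^2)$.
\end{itemize}
Condition (E1) does not involve $\Theta$. It is the Le Cam--Birg\'e condition for estimation at the rate $r_\eps$. Condition (E2) is the additional cost of uncertainty quantification.

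\section{Characterization of non-deceptive classes}\label{sec3}

\subsection{Constructing the prior: coverage and size under EBR}

For $\tau>0$ set
\[
\delta=\frac1{40(1+\tau)},\qquad \kappa=\frac{\delta^2}{4K^2},\qquad \gamma=\frac{\delta}{14K^2}.
\]
Given a dictionary, replace the $i$-th atom by the \emph{cloud} of points $a_{il}=a_i+s_i\psi_l$, $l\le N_i$, where $s_i=\gamma(\rho_i\wedge\Delta)$ and $N_i=\lceil16e^{\rho_i^2/\eps^2}\rceil$. These points lie in $\F^+$, since $s_i\le\gamma b\le1/(2b)$ in (D). Define
\begin{equation}\label{prior}
\Pi=\sum_ie^{-\rho_i^2/(2\eps^2)}\,\mathrm{Unif}\{a_{il}:\ l\le N_i\}.
\end{equation}
The prior uses only half of the penalty that defines the oracle; an oracle with an enlarged penalty also appears in \cite{BN}. A high-dimensional perturbation of the prior is used in \cite{Ohn} to bound the credible radius from below, and the clouds serve the same purpose.

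\begin{theorem}[Upper bound]\label{th1}
Let $\alpha\in(0,1/4]$ and $\Xi(\kappa/\eps^2)\le\alpha/8$. There are $M$ and $C$, depending only on $\tau$ and $K$, such that the ball $B(\tilde\theta,M\hat r)$ of the prior (\ref{prior}) is $(\alpha,\alpha,C\mathcal R)$-valid with $\Theta=\Theta_{eb}(\tau)$. In (W) this holds under every sub-Gaussian noise.
\end{theorem}

\subsection{From the entropy conditions to EBR}

\begin{theorem}[Universality of EBR]\label{th2}
Let (E1) and (E2) hold at a given noise level $\eps$. Then there is a dictionary such that
\[
\Xi(A'/\eps^2)\le1,\qquad \mathcal R\le Cr_\eps\ \text{ on }\F,\qquad \Theta\subseteq\Theta_{eb}(\tau),
\]
where $A',C,\tau$ depend only on $A,m,\eta,K$.
\end{theorem}

The dictionary consists of nets of the sets $S(t)$, together with a short step from each net point towards each convex set in (E2). If the bias of an atom at some $\theta\in\Theta$ is excessive, one of these steps gains more in bias than it costs in penalty. Such an atom cannot be the oracle.

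\subsection{Lower bound}

Confidence balls yield tests. The next theorem shows that good tests exist only for alternatives with a small covering number.

\begin{theorem}[Lower bound]\label{th3}
Let $c\in\F$, $t\ge\eps$, $\A\subseteq\F\cap B(c,2t)$ and $\beta\in(0,1]$. Put
\[
k=t^2/\eps^2,\quad \N=\N\big(\A;c,\tfrac{\beta t}{2K}\big),\quad U=\F\cap B(c,\sqrt{8K\beta}\,t),\quad C_0=4K^2 .
\]
Let $G$ be a measurable subset of the sample space.
\begin{itemize}
\item[(i)] Suppose that $\sup_{\theta\in\A}\Prb_\theta(G)\le\alpha_1$ and $\Prb_c(G)\ge1-\alpha_2$, where $\alpha_1,\alpha_2\le1/4$ and $\log(1/(\alpha_1\wedge\alpha_2))>C_0(\beta k+1)$. Then $\N\le e^{51Kk}$.
\item[(ii)] Suppose that $\sup_{\theta\in\A}\Prb_\theta(G)\le1/4$ and $\inf_{h\in U}\Prb_h(G)\ge3/4$. Then $\N\le e^{C_1k^2}$, with $C_1=C_1(K,\beta)$.
\item[(iii)] In (W), suppose that the two inequalities in (ii) hold under every sub-Gaussian noise. Then $\N\le(8K/\beta)e^{16k}$.
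\end{itemize}
\end{theorem}

\subsection{The main result}

\begin{theorem}[Non-deceptive classes]\label{main}
In model (W) or (D), let $\Theta\subseteq\F$ be any class and $r_\eps$ any radial rate, and let $R_\alpha$ be given by (\ref{Ralpha}). The following statements are equivalent. Each is required for all sufficiently small $\eps$ and all $\alpha\in(0,1/4]$, with constants independent of $\eps$ and $\alpha$.
\begin{itemize}
\item[(a)] There is an $(\alpha,\frac14,R_\alpha)$-valid ball.
\item[(b)] There is a $(\frac14,\alpha,R_\alpha)$-valid ball.
\item[(c)] Conditions (E1) and (E2) hold.
\item[(d)] There is a dictionary with $\Xi(A/\eps^2)\le1$, $\mathcal R\le Cr_\eps$ and $\Theta\subseteq\Theta_{eb}(\tau)$.
\item[(e)] There is a prior whose credible ball $B(\tilde\theta,M\hat r)$ is $(\alpha,\alpha,R_\alpha)$-valid.
\end{itemize}
In (W), if each $r_\eps$ is $1$-Lipschitz, they are also equivalent to:
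\begin{itemize}
\item[(f)] There is a ball that is $(\frac14,\frac14,Cr_\eps)$-valid under every sub-Gaussian noise.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{(a) or (b) implies (c).} We may assume $C\ge1$. Take $\beta=1/(32C^2C_0)$ and $m^2>32C^2C_0$, so that $m>6C$. Let $c\in S(t)$. Then $k=t^2/\eps^2\ge m^2$. Choose $\alpha=\exp\{-k/(16C^2)\}$. We have $\alpha\le1/4$ and
\[
\log(1/\alpha)>C_0(\beta k+1),\qquad R_\alpha(c)\le Ct/m+t/4\le t/2 .
\]
On $G=\{\hat B\subseteq B(c,t/2)\}$ no point of $\Theta(c,t)$ is covered. Theorem \ref{th3}(i) with $\A=\Theta(c,t)$ gives (E2), with $\eta=\beta/(2K)$.

For (E1) take $\alpha=1/4$, so that $R_\alpha\le3Cr_\eps\le t/2$ on $S(t)$. The center of $\hat B$ then identifies each point of a $t$-separated subset of $S(t)\cap B(\theta,u)$ with probability at least $3/4$. If this subset has $N\ge1$ points, then $u\ge\eps$, and Fano's inequality with (A1) gives $\frac34\log N\le Ku^2/\eps^2+\log2$. This proves (E1).

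\emph{(c) implies (d)} by Theorem \ref{th2}.

\emph{(d) implies (e) and (f).} Put $J=1\vee\sqrt{A/\kappa}$. For small $\eps$, take the dictionary that (d) provides at a noise level $\eps'\in[J\eps,2J\eps]$. It satisfies $\Xi(\kappa/\eps^2)\le1$ and $\mathcal R\le Cr_{\eps'}\le2JCr_\eps$. Add $\kappa^{-1}\eps^2\log(8/\alpha)$ to every $\rho_i^2$. This preserves the oracles and EBR, adds the same amount to $\mathcal R^2$, and makes $\Xi(\kappa/\eps^2)\le\alpha/8$. Now apply Theorem \ref{th1}.

Clearly (e) implies (a) and (b).

\emph{(f) implies (c).} Condition (E1) follows as above. Let $c\in S(t)$ and $h\in U$. By the Lipschitz property,
\[
\|h-c\|+Cr_\eps(h)\le(1+C)\sqrt{8K\beta}\,t+Ct/m\le t/2
\]
if $\beta$ is small and $m$ is large. Hence $G=\{\hat B\subseteq B(c,t/2)\}$ satisfies the assumptions of Theorem \ref{th3}(iii) with $\A=\Theta(c,t)$, and (E2) follows.
\end{proof}

Using part (ii) of Theorem \ref{th3} in the last step gives the following.

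\begin{corollary}[Fixed levels]\label{cor1}
In (W) or (D), let each $r_\eps$ be $1$-Lipschitz. For $(\frac14,\frac14,Cr_\eps)$-valid balls to exist for all small $\eps$, statement (c) is sufficient. It is necessary if the bound in (E2) is replaced by $\exp(At^4/\eps^4)$.
\end{corollary}

\subsection{Inverse signal-in-white-noise model}

Now let $X_i=\theta_i+\eps i^pZ_i$ with $p\ge0$ and $\F=\ell_2$, as in \cite{Bel}. For a sequence $x$, let $x_{\le I}$ and $x_{>I}$ be its head and tail, and let $\bar x=(x_i/i^p)$. The oracle rate is given by
\[
r_\eps^2(\theta)=\min_{I\in\mathbb N}\Big\{\eps^2\sum_{i\le I}i^{2p}+\|\theta_{>I}\|^2\Big\}.
\]
Here the criterion can be stated without reference to $\eps$.
\begin{itemize}
\item[(T)] There are $A,\eta>0$ such that for all $I\in\mathbb N$, $t>0$ and $z\in\mathbb R^I$ there is a set $V(I,t,z)$ of at most $e^{AI}$ unit vectors with
\[
\max_{v\in V(I,t,z)}\ip v{\bar\theta_{>I}}\ge\eta tI^{-p}
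\]
whenever $\theta\in\Theta$, $t\le\|\theta_{>I}\|\le2t$ and $\|\bar\theta_{\le I}-z\|\le tI^{-p}$.
\end{itemize}
In words, once the head and the size of the tail are roughly known, the tail is correlated with one of exponentially many directions.

\begin{theorem}[Inverse model]\label{th5}
A class $\Theta\subseteq\ell_2$ satisfies (T) if and only if there is a $C$ such that, for all $\eps>0$ and $\alpha\in(0,1/4]$, there is an $(\alpha,\frac14,R)$-valid ball with
\[
R=C\big(r_\eps+\eps[\log(1/\alpha)]^{p+1/2}\big).
\]
The same holds with $(\frac14,\alpha)$ or $(\alpha,\alpha)$ in place of $(\alpha,\frac14)$.
\end{theorem}

Up to the values of its constants, the polished tail condition of \cite{SVZ} reads
\begin{equation}\label{pt}
\|\theta_{>I}\|^2\le L_0\sum_{I<i\le\varrho I}\theta_i^2\qquad\text{for all } I\in\mathbb N,\ \theta\in\Theta .
\end{equation}

\begin{corollary}[Polished tails]\label{cor2}
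Condition (\ref{pt}) implies (T). Conversely, suppose that $\Theta$ is invariant under the orthogonal maps that preserve each dyadic block $\{2^l,\dots,2^{l+1}-1\}$ of coordinates. Then (T) implies (\ref{pt}) for some $L_0$ and $\varrho$.
\end{corollary}

\begin{proof}
Under (\ref{pt}), take for $V$ a $\frac12$-net of the unit sphere in the coordinates $I<i\le\varrho I$.

Conversely, fix $\theta\in\Theta$ with $t=\|\theta_{>I}\|>0$, and put $u=tI^{-p}$ and $V=V(I,t,\bar\theta_{\le I})$. Let $\varrho=2\vee(8A/\eta^2)$, and let $J+1$ be the power of two in $[\varrho I,2\varrho I)$. Rotate the blocks beyond $J$ independently and uniformly, obtaining $\theta'\in\Theta$. For each unit $v$, the variable $\ip v{\bar\theta'_{>J}}$ is sub-Gaussian with variance proxy at most $u^2/(\varrho I)$. Its maximum over $V$ thus has expectation at most $u\sqrt{2A/\varrho}\le\eta u/2$. Applying (T) to a realization where this maximum is at most $\eta u/2$, we get $\sum_{I<i\le J}\theta_i^2\ge\eta^2t^2/4$.
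\end{proof}

Without the invariance, (T) is much weaker than (\ref{pt}). Let $p=0$, and let $\Theta$ consist of all lacunary sequences $\sum_jx_j\psi_{n_j}$ with
\[
1=n_1<n_2<\cdots,\qquad n_{j+1}\le e^{n_j},\qquad 0<|x_{j+1}|\le|x_j|/2 .
\]
Then (T) holds with $V=\{\pm\psi_i:\ i\le e^I\}$. On the other hand, let $n_{j+1}/n_j\to\infty$. At $\eps^2=x_{j+1}^2/\sqrt{n_jn_{j+1}}$, for large $j$, the squared bias of the projection oracle is at least $\sqrt{n_{j+1}/n_j}$ times its variance. Such sequences violate the EBR of \cite{Bel} for every $\tau$, although they satisfy EBR for another dictionary.

\subsection{Concluding remarks}

\paragraph{No smallest set of deceptive parameters}
Adding one point to $\Theta$ raises the covering number in (E2) by at most one, and (E2) is preserved under finite unions. Hence, in (W) and (D), no proper subset of $\F$ is a maximal non-deceptive class. Deceptiveness is a property of classes, and no single parameter has to be removed.

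\paragraph{Independence of the model}
Statement (c) involves only Hilbert space geometry. After identifying $L_2(\nu)$ with $\ell_2$, a class of densities is therefore non-deceptive in (D) if and only if it is non-deceptive in (W).

\paragraph{The fourth power in Corollary \ref{cor1}}
This power cannot be lowered. At fixed levels, the ball of \cite{RV} is valid over a Sobolev ball of smoothness $s$, with the projection oracle rate raised to at least $\eps^{4s/(4s+1)}$. For $t$ of this order, $\Theta(0,t)$ contains a sphere of dimension $d\asymp t^{-1/s}\asymp t^4/\eps^4$. By the bound on the measure of a spherical cap, its covering number is at least $e^{\eta^2d/2}$. Theorem \ref{main} thus shows that this range of adaptation is lost both under (\ref{Ralpha}) and under sub-Gaussian noise of unknown law.

\paragraph{Scope}
Theorems \ref{th1}--\ref{th3} are non-asymptotic. They also apply to classes that depend on $\eps$, where they give the characterization up to a constant factor in the noise level. The prior in (e) depends on $\Theta$, $\eps$ and $\alpha$, and we make no claim about computing it. The supremum norm is not covered.

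\section{Proofs of Theorems \ref{th1}, \ref{th2}, \ref{th3} and \ref{th5}}\label{sec4}

\subsection{Proof of Theorem \ref{th1}}

The law of the data enters only through (A3), so the proof covers sub-Gaussian noise. Fix $\theta\in\F$ and write $D_i=D(\theta,a_i)$, $Q_i=Q_i(\theta)$ and $\mathcal R=\mathcal R(\theta)$. The assumption on $\Xi$ implies $\mathcal R\ge\eps$.

\paragraph{Step 1: an event of high probability}
Let $U_i=\eps^2\log(p_{a_i}/p_\theta)+D_i$. By (A3) and (A1), $\eps^2\log\E_\theta e^{\lambda U_i/\eps^2}\le K^2\lambda^2Q_i$. The Markov inequality with $\lambda=\pm\delta/(2K^2)$ gives
\[
\Prb_\theta(|U_i|>\delta Q_i)\le2e^{-\kappa Q_i/\eps^2}.
\]
Let $V_{il}=p_{a_{il}}/p_{a_i}$ and $V_i=N_i^{-1}\sum_lV_{il}$. For $|\lambda|\le2$, (A3), (\ref{lip}) and $s_i\le\gamma\rho_i$ give
\[
\eps^2\log\E_\theta V_{il}^\lambda\le2Ks_i\sqrt{KD_i}+6Ks_i^2\le7K^2\gamma Q_i=\delta Q_i/2 .
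\]
Apply the Markov inequality to the averages over $l$ of $V_{il}$, $V_{il}^{-1}$ and $V_{il}^2$, and note that the second average is at least $V_i^{-1}$. Summing over $i$, we find that with probability at least $1-5\,\Xi(\kappa/\eps^2)\ge1-\alpha$, for all $i$,
\begin{equation}\label{good}
|U_i|\le\delta Q_i,\qquad \eps^2|\log V_i|\le\delta Q_i,\qquad \max_lV_{il}\le N_i^{1/2}e^{\delta Q_i/\eps^2}.
\end{equation}
From now on we work on this event.

\paragraph{Step 2: size}
The posterior mass $\pi_i$ of cloud $i$ is proportional to $w_i=e^{-\rho_i^2/(2\eps^2)}V_i\,p_{a_i}/p_\theta$. By (\ref{good}),
\begin{equation}\label{weights}
\big|\eps^2\log w_i+Q_i-\rho_i^2/2\big|\le2\delta Q_i .
\end{equation}
In particular $\sum_iw_i<\infty$. If $Q_i>4\mathcal R^2$, then, since $\delta\le1/40$,
\[
\eps^2\log(w_o/w_i)\ge(\tfrac12-2\delta)Q_i-(1+2\delta)\mathcal R^2\ge Q_i/6 .
\]
As $\pi_i\le w_i/w_o$, these clouds have total mass at most $\Xi(\kappa/\eps^2)\le1/32$. Moreover,
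\[
\sum_i\pi_iQ_i\le4\mathcal R^2+\sum_iQ_ie^{-Q_i/(6\eps^2)}\le4\mathcal R^2+12\eps^2\sum_ie^{-Q_i/(12\eps^2)}\le5\mathcal R^2 .
\]
Since $\|a_{il}-\theta\|^2\le2KQ_i$, the posterior second moment about $\theta$ is at most $10K\mathcal R^2$. By the Jensen and Chebyshev inequalities,
\begin{equation}\label{size}
\|\tilde\theta-\theta\|^2\le10K\mathcal R^2,\qquad \hat r^2\le200K\mathcal R^2 .
\end{equation}
This proves the size relation for any fixed $M$.

\paragraph{Step 3: clouds of small radius have little mass}
Let $\theta\in\Theta_{eb}(\tau)$, so that $\rho_o^2/4\ge10\delta Q_o$. If $\rho_i^2\le\rho_o^2/2$, then (\ref{weights}) and $Q_i\ge Q_o$ give
\[
\eps^2\log(w_o/w_i)\ge Q_i-Q_o+\rho_o^2/4-4\delta Q_i\ge6\delta Q_i\ge\kappa Q_i .
\]
These clouds also have total mass at most $1/32$.

\paragraph{Step 4: coverage}
Call a cloud \emph{regular} if $Q_i\le4\mathcal R^2$ and $\rho_i^2>\rho_o^2/2$. The other clouds have total mass at most $1/16$. A regular cloud satisfies $Q_i\le8(1+\tau)\rho_i^2$. By (\ref{good}), the fraction of its mass carried by any one point is at most
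\[
N_i^{-1/2}e^{2\delta Q_i/\eps^2}\le N_i^{-1/2}e^{2\rho_i^2/(5\eps^2)}\le1/4 .
\]
Its points are at mutual distance $\sqrt2s_i\ge\gamma(\rho_o\wedge\Delta)$. A ball of radius less than $\gamma(\rho_o\wedge\Delta)/2$ therefore contains at most one point of each regular cloud, and has posterior mass at most $1/4+1/16$. Hence $\hat r\ge\gamma(\rho_o\wedge\Delta)/2$.

On the other hand, $\|\tilde\theta-\theta\|\le2\Delta$. Together with (\ref{size}) and EBR, this gives $\|\tilde\theta-\theta\|\le\sqrt{10K(1+\tau)}\,(\rho_o\wedge\Delta)$. So $\theta$ is covered if $M=2\gamma^{-1}\sqrt{10K(1+\tau)}$. \qed

\subsection{Proof of Theorem \ref{th2}}

Put $\zeta=\eta^2/(4K^3)$, $L=25K/\zeta$ and $t_j=2^j\eps$ for $j\ge0$.

\paragraph{Step 1: improving points}
We claim that for $c\in S(t)$ there is a set $\mathcal I(c,t)\subseteq\F\cap B(c,t)$ of at most $\exp(At^2/\eps^2)$ points such that
\begin{equation}\label{improve}
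\min_{a\in\mathcal I(c,t)}D(\theta,a)\le D(\theta,c)-\zeta t^2\qquad\text{for all }\theta\in\Theta(c,t).
\end{equation}
Intersect each convex set in (E2) with $\F\cap B(c,2t)$ and discard the empty intersections. Let $q$ be the projection of $c$ onto one of the resulting sets, in the inner product $\ip\cdot\cdot_c$. Then $\eta t\le\|q-c\|\le2t$, and every $\theta$ in that set satisfies
\[
\ip{\theta-c}{q-c}_c\ge\ip{q-c}{q-c}_c\ge\|q-c\|^2/K .
\]
Put $a=c+s(q-c)\in\F$ with $s=1/(2K^2)$. By (A2),
\[
D(\theta,c)-D(\theta,a)\ge(s/K-Ks^2)\|q-c\|^2\ge\zeta t^2 .
\]
The points $a$ obtained in this way form $\mathcal I(c,t)$.

\paragraph{Step 2: the dictionary and its oracle rate}
Let $\mathcal C_j$ be a maximal $t_j$-separated subset of $S(t_j)$. The atoms of \emph{level} $j$ with \emph{parent} $c\in\mathcal C_j$ are the pairs $(a,t_j)$ with
\[
a\in\{c\}\cup\mathcal I(c,Lt_j)\cup\mathcal I(c,2Lt_j).
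\]
Each of them is within $2Lt_j$ of its parent. For $\theta\in\F$, take the least $j$ with $t_j\ge mr_\eps(\theta)$. Then $t_j\le2mr_\eps(\theta)$, and some $c\in\mathcal C_j$ is within $t_j$ of $\theta$. Hence $\inf_iQ_i(\theta)\le4(K+1)m^2r_\eps^2(\theta)$.

\paragraph{Step 3: counting the atoms}
Let $u\ge\eps$. An atom with $Q_i(\theta)\le u^2$ has $t_j\le u$, which leaves at most $e^{u^2/\eps^2}$ levels. Its parent is within $(\sqrt K+2L)u\le3Lu$ of $\theta$. By (E1), there are at most $\exp(9AL^2u^2/\eps^2)$ such parents at each level. Each has at most $\exp(5AL^2u^2/\eps^2)$ atoms. The number of atoms with $Q_i(\theta)\le u^2$ is thus at most $\exp(A_1u^2/\eps^2)$, where $A_1=15AL^2$. Since all $Q_i\ge\eps^2$, for $A'=2A_1+1$ we obtain
\[
\Xi(A'/\eps^2)\le\sum_{k\ge1}e^{A_1(k+1)-A'k}\le\sum_{k\ge1}e^{-k}\le1 .
\]

\paragraph{Step 4: verifying EBR}
Let $\theta\in\Theta$, and let $(a,t_j)$ be an oracle atom with parent $c$. Suppose that $\|\theta-c\|\ge2L^2t_j$. Choose $l$ with
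\[
\tfrac32Lt_l\le\|\theta-c\|<3Lt_l .
\]
Then $2Lt_j<3t_l$, so $l>j$ and $c\in S(t_l)$. Take $c'\in\mathcal C_l$ with $\|c-c'\|\le t_l$. We have
\[
Lt_l\le\|\theta-c'\|\le4Lt_l,\qquad \|a-c'\|\le4t_l .
\]
By (\ref{lip}), $D(\theta,c')\le D(\theta,a)+24KLt_l^2$. By (\ref{improve}), some atom $(a',t_l)$ with parent $c'$ has $D(\theta,a')\le D(\theta,c')-\zeta L^2t_l^2$. As $\zeta L^2=25KL$,
\[
D(\theta,a')+t_l^2\le D(\theta,a)-(KL-1)t_l^2<D(\theta,a).
\]
This contradicts the choice of $(a,t_j)$. Therefore $\|\theta-a\|\le(2L^2+2L)t_j\le3L^2t_j$, and EBR holds with $\tau=9KL^4$. \qed

\subsection{Proof of Theorem \ref{th3}}

In each part we specify an integer $N$, assume that $\N\ge N$, and derive a contradiction.

\paragraph{Step 1: a weakly correlated family}
For $\theta\in\A$, let $H_\theta=\{x:\ \ip{x-c}{\theta-c}_c\ge\beta t^2\}$. By (A1), this closed convex set is at distance at least $\beta t/(2K)$ from $c$. Fewer than $N$ such sets cannot cover $\A$. So we can choose $\theta_1,\dots,\theta_N\in\A$ successively, each outside the sets $H_{\theta_j}$ of its predecessors. Then
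\begin{equation}\label{orth}
\ip{\theta_j-c}{\theta_l-c}_c\le\beta t^2\qquad(j\ne l).
\end{equation}
Consequently, for every probability vector $\pi$,
\begin{equation}\label{mean}
\Big\|\sum_j\pi_j\theta_j-c\Big\|^2\le Kt^2\Big(\beta+4K\sum_j\pi_j^2\Big).
\end{equation}

\paragraph{Step 2: sequential representation}
Let the data arrive over time $u$, so that the original experiment ends at $u=\eps^{-2}$. In (D), $u$ counts observations. In (W), we observe $Y_u=u\theta+W_u$, where $W$ has independent Brownian coordinates; the endpoint is sufficient. Put the uniform prior on the index $j$, and let $\bar\Prb$ be the resulting law of the data. At time $u$, let $\Lambda_j$ be the likelihood ratio of $\theta_j$ to $c$, and put
\[
\bar\Lambda=N^{-1}\sum_j\Lambda_j,\qquad \pi_j(u)=\frac{\Lambda_j}{N\bar\Lambda},\qquad \mu_u=\sum_j\pi_j(u)\theta_j\in\F .
\]
Under $\bar\Prb$, the posterior mean $\mu_u$ is the conditional density of the next observation in (D), and the drift of $Y$ in (W). The chain rule and Girsanov's formula, respectively, give for $h\in\F$
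\begin{equation}\label{chain}
\KL(\Prb_c\|\bar\Prb)=\int_0^{\eps^{-2}}\!\E_cD(c,\mu_u)\,du,\qquad
\KL(\bar\Prb\|\Prb_h)=\int_0^{\eps^{-2}}\!\bar\E D(\mu_u,h)\,du .
\end{equation}
In (D) the integrals are sums over $u=0,\dots,n-1$. These identities hold for any prior on $j$. We also use
\begin{equation}\label{coll}
\sum_j\pi_j^2(u)\le\Big(\sum_j\pi_j^2(u)\Big)^{1/2}=N^{-1/2}\Big(N^{-1}\sum_j\Lambda_j^2\Big)^{1/2}\bar\Lambda^{-1}.
\end{equation}

\paragraph{Step 3: proof of (i)}
Take $N=\lceil e^{50Kk}\rceil\le e^{51Kk}$. We first bound $\alpha_2$ by the second moment method \cite{IS}. At $u=\eps^{-2}$, (A4) and (\ref{orth}) give
\[
\E_c\bar\Lambda^2\le e^{\beta k}+e^{4Kk}/N\le2e^{\beta k}.
\]
Since $3/4\le\bar\Prb(G^c)\le(\alpha_2\E_c\bar\Lambda^2)^{1/2}$, we get $\log(1/\alpha_2)\le\beta k+2\le C_0(\beta k+1)$.

Next we bound $\alpha_1$. For $u\le\eps^{-2}$, (A3) and (A1) give $\E_c\Lambda_j^{\pm2}\le e^{24Kk}$. By (\ref{coll}), the Cauchy--Schwarz inequality and $\bar\Lambda^{-2}\le N^{-1}\sum_j\Lambda_j^{-2}$,
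\[
\E_c\sum_j\pi_j^2(u)\le N^{-1/2}e^{24Kk}\le e^{-Kk}.
\]
By (\ref{chain}), (A1) and (\ref{mean}),
\[
\KL(\Prb_c\|\bar\Prb)\le K^2(\beta k+4Kke^{-Kk})\le K^2(\beta k+2).
\]
Applying the data processing inequality to $G$ gives $\KL(\Prb_c\|\bar\Prb)\ge\frac34\log(1/\alpha_1)-\log2$. Hence $\log(1/\alpha_1)\le C_0(\beta k+1)$ as well, contrary to the assumption.

\paragraph{Step 4: proof of (ii)}
This step is a version of the pinning argument of \cite{Mon}. Take $J=\lceil32Kk\rceil$ and $N=\lceil(4K/\beta)^2e^{4KJk}\rceil$, so that $\log N\le C_1k^2$. Observe $J$ consecutive blocks of data, with endpoints $u_i=i\eps^{-2}$. For $u\le u_J$, multiply (\ref{coll}) by $\bar\Lambda$ and take $\E_c$. By (A4),
\[
\bar\E\sum_j\pi_j^2(u)\le N^{-1/2}e^{2KJk}\le\beta/(4K).
\]
Thus $\bar\E\|\mu_u-c\|^2\le2K\beta t^2$ by (\ref{mean}).

Under $\bar\Prb$, $\mu_u$ is a martingale with values in $B(c,2t)$. By orthogonality of its increments, there is an $i<J$ with $\bar\E\|\mu_u-\mu_{u_i}\|^2\le4t^2/J$ for all $u\in[u_i,u_{i+1}]$. Put $h=\mu_{u_i}$. Given the data up to time $u_i$, the next block has law $\Prb'=\sum_j\pi_j(u_i)\Prb_{\theta_j}$. The second identity in (\ref{chain}), applied conditionally, gives
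\[
\bar\E\,\KL(\Prb'\|\Prb_h)\le4Kk/J\le1/8 .
\]
By the Markov inequality, with probability at least $1/2$ we have both $h\in U$ and $\KL(\Prb'\|\Prb_h)<1/2$. For such data, Pinsker's inequality gives $\Prb_h(G)-\Prb'(G)<1/2$, contrary to the assumption.

\paragraph{Step 5: proof of (iii)}
Take $N=\lceil(4K/\beta)e^{16k}\rceil$. The function $F(y)=\sum_je^{-\|y-\theta_j\|^2/\eps^2}$ does not decrease when $y$ is projected onto the convex hull of the $\theta_j$. It therefore attains its global maximum at a point $h$ of this hull. Put $\pi_j=e^{-\|h-\theta_j\|^2/\eps^2}/F(h)$. The gradient of $F$ vanishes at $h$, so $h=\sum_j\pi_j\theta_j$. As $\|h-\theta_j\|\le4t$, we have $\pi_j\le e^{16k}/N\le\beta/(4K)$, and (\ref{mean}) gives $h\in U$.

Let $\vartheta=\theta_j$ with probability $\pi_j$. The inequality $F(h+\eps v/2)\le F(h)$ reads
\[
\E\exp\{\ip v{\vartheta-h}/\eps\}\le e^{\|v\|^2/4}.
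\]
Hence $\xi=(\vartheta-h)/\eps+Z/\sqrt2$, with $Z$ independent of $\vartheta$, is sub-Gaussian, and so is $Z/\sqrt2$. Consider the observation
\[
X=h+\eps\xi=\vartheta+\eps Z/\sqrt2 .
\]
By the first representation, $X\in G$ with probability at least $3/4$. By the second, conditioning on $\vartheta$, this probability is at most $1/4$. This is a contradiction. \qed

\subsection{Proof of Theorem \ref{th5}}

\paragraph{Step 1: necessity}
The sequence $\bar X$ follows model (W) with parameter $\bar\theta$. Fix $I,t,z$, put $u=tI^{-p}$, and regard $z$ as an element of $\ell_2$. Let $\A$ be the set of all $\bar\theta$ with $\theta$ as in (T). Then $\A\subseteq B(z,4u)$. Define $c$ by $\bar c=z$, and choose
\[
\eps=u/(m\sqrt I),\qquad \alpha=e^{-3C_0I},\qquad \beta=1/(4m^2).
\]
We have $r_\eps(c)\le\eps I^{p+1/2}=t/m$. Thus $R(c)\le t/2$ for a large constant $m=m(C,p)$. On $G=\{\hat B\subseteq B(c,t/2)\}$ no $\theta$ with $\|\theta_{>I}\|\ge t$ is covered.

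Apply Theorem \ref{th3}(i) with center $z$ and with $2u$ in place of $t$. Here $k=4m^2I$, $\beta k=I$ and $3C_0I>C_0(I+1)$. It follows that $\A$ is covered by at most $e^{A_1I}$ half-spaces $\{x:\ \ip v{x-z}\ge\eta_1u\}$ with $\|v\|=1$, where $A_1=204Km^2$ and $\eta_1=\beta/K$. If $\bar\theta$ lies in such a half-space and $\|\bar\theta_{\le I}-z\|\le\eta_1u/2$, then $\ip v{\bar\theta_{>I}}\ge\eta_1u/2$.

A ball of radius $u$ in $\mathbb R^I$ is covered by at most $(1+4/\eta_1)^I$ balls of radius $\eta_1u/2$. Collecting the vectors $v$ obtained for their centers proves (T).

\paragraph{Step 2: construction of the ball}
Assume (T), with $\eta\le1$. Put $I_0=\lceil\log(1/\alpha)\rceil$ and $t_I=m\eps I^{p+1/2}$, for a large constant $m$. For each $I$ and $t=2^jt_I$, $j\ge0$, put $u=tI^{-p}=2^jm\eps\sqrt I$ and fix a maximal $u$-separated set in $\mathbb R^I$.

Call $I$ \emph{flagged} if $\ip v{\bar X_{>I}}>\eta u/2$ for some such $t$, some point $z$ of this set with $\|\bar X_{\le I}-z\|\le2u$, and some $v\in V(I,t,z)$. Let $\hat I$ be the least $I\ge I_0$ such that no $J\ge I$ is flagged. Following Lepski \cite{Lep}, let $\tilde I$ be the least $I\ge I_0$ with $\|X_{\le J}-X_{\le I}\|\le2t_J$ for all $J>I$. Put
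\[
\hat B=B(X_{\le\tilde I},\,4t_{\hat I}),
\]
and take the whole space if one of the indices does not exist.

\paragraph{Step 3: an event of high probability}
Fix $\theta\in\ell_2$. For each $I\ge I_0$ we require
\[
\|Z_{\le I}\|\le m\sqrt I\qquad\text{and}\qquad \eps|\ip v{Z_{>I}}|\le\eta u/4 .
\]
The second inequality is required for all $j\ge0$, all points $z$ of the separated set within $3u$ of $\bar\theta_{\le I}$, and all $v\in V(I,t,z)$. There are at most $7^I$ such $z$. For a given $I$, the probability of failure is thus at most
\[
e^{-(m-1)^2I/2}+2(7e^A)^I\sum_{j\ge0}e^{-\eta^24^jm^2I/32}\le e^{-2I}
\]
if $m=m(A,\eta)$ is large. All the requirements therefore hold with probability at least $1-\alpha$. On this event, for $I\ge I_0$, we have $\|(X-\theta)_{\le I}\|\le t_I$ and $\|(\bar X-\bar\theta)_{\le I}\|\le u$. In particular, every $z$ used in flagging is within $3u$ of $\bar\theta_{\le I}$.

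\paragraph{Step 4: size and coverage}
Let $I_*$ be the least $I\ge I_0$ with $\|\theta_{>I}\|\le t_I$, and let $I_1\ge I_*$ be the least $I\ge I_0$ with $\|\theta_{>I}\|\le\eta t_I/4$. On the event of Step 3, $\tilde I\le I_*$, and hence $\|X_{\le\tilde I}-\theta\|\le4t_{I_*}$.

For $I\ge I_1$ we have $\|\bar\theta_{>I}\|\le\eta u/4$, so $I$ is not flagged. Therefore $\hat I\le I_1$ and $\hat B\subseteq B(\theta,8t_{I_1})$. If $I_1=I_0$, then $t_{I_1}$ is at most a multiple of $\eps[\log(1/\alpha)]^{p+1/2}$. Otherwise put $J=I_1-1$. Considering $I\le J$ and $I>J$ in the definition of $r_\eps$, we get
\[
r_\eps(\theta)\ge\min\big\{\eta t_J/4,\ \eps J^{p+1/2}/\sqrt{2p+1}\big\},
\]
so $t_{I_1}$ is at most a multiple of $r_\eps(\theta)$. This proves the size relation.

Finally, let $\theta\in\Theta$. If $I_*>I_0$, put $I=I_*-1$ and choose $t=2^jt_I$ with $t\le\|\theta_{>I}\|\le2t$. Take a point $z$ of the separated set within $u$ of $\bar\theta_{\le I}$; it is within $2u$ of $\bar X_{\le I}$. By (T), some $v\in V(I,t,z)$ has $\ip v{\bar X_{>I}}\ge3\eta u/4$, so $I$ is flagged. In all cases $\hat I\ge I_*$, and $\theta\in\hat B$. \qed

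\end{document}
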